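\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\md}{\operatorname{md}}
\newcommand{\hmi}{\operatorname{hmi}}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\lSFT}{\operatorname{lSFT}}
\newcommand{\id}{\operatorname{id}}

\title{A short proof of McLean's formula for the minimal discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McLean showed that the minimal discrepancy of a canonical isolated singularity can be read off from the indices of Reeb orbits on its link, and that these indices also detect whether the singularity is canonical. We give a much shorter proof. One inequality follows from a derivative estimate on the level sets of a Poincar\'e type K\"ahler potential. The other comes from a count of spheres, whose compactness we deduce from the freeness of rational curves through a general point. Neither part needs a symplectic normal form for the exceptional divisor or a classification of Reeb orbits.
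\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A\subset\C^N$ be an irreducible affine variety of dimension $n$ which is normal at $0$ and smooth at all other nearby points. A small sphere about $0$ cuts out the {\bf link} $L_A$, and the complex tangencies of $L_A$ form a cooriented contact structure $\xi_A$. For surfaces, the topology of the link decides whether $0$ is a smooth point \cite{Mum}. This fails in higher dimensions. McLean \cite{McL} discovered that the contact structure still sees a basic birational invariant, the minimal discrepancy $\md(A,0)$. One of his applications is that a normal threefold singularity whose link is the standard contact $S^5$ is smooth.

Following \cite{McL}, we call the singularity {\bf numerically $\Q$-Gorenstein} if $c_1(\xi_A)$ is torsion; see \cite{BFFU} for the algebraic formulation. If in addition $H^1(L_A;\Q)=0$, each closed Reeb orbit $\gamma$ of a contact form for $\xi_A$ has a Conley--Zehnder index $\CZ(\gamma)\in\Q$. Writing $\Phi_\gamma$ for the linearized return map on $\xi_A$, put
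\[
\lSFT(\gamma):=\CZ(\gamma)-\tfrac12\dim\ker(\Phi_\gamma-\id)+n-3,
\qquad
\hmi(L_A,\xi_A):=\sup_\alpha\,\inf_\gamma\,\lSFT(\gamma).
\]
Here $\alpha$ runs over the contact forms defining the cooriented structure $\xi_A$, and $\gamma$ runs over the closed Reeb orbits of $\alpha$, iterates included. We will prove the following.

\begin{theorem}[{McLean \cite[Theorem 1.1]{McL}}]\label{thm:main}
Suppose that $0\in A$ is a normal, isolated, numerically $\Q$-Gorenstein singularity and that $H^1(L_A;\Q)=0$.
\begin{itemize}
\item When $\md(A,0)\ge0$, we have $\hmi(L_A,\xi_A)=2\md(A,0)$.
\item When $\md(A,0)<0$, we have $\hmi(L_A,\xi_A)<0$.
\end{itemize}
\end{theorem}

It is the combination of Theorems \ref{thm:above} and \ref{thm:below}.

The only earlier proof in this generality that we know of is the original one. It deforms the exceptional divisor of a resolution into a symplectic normal form, constructs a contact boundary with local torus symmetries, and finds all the Reeb orbits and their indices. This list gives one inequality. It is then used again, in a neck stretching argument along an auxiliary stable Hamiltonian hypersurface, to obtain compactness for the curves that give the other inequality. That argument needs its own compactness theory for degenerate orbits. Li and Zhou \cite{LZ} reproved the formula for Fano cone singularities, where there is a global circle action. For the related problem of symplectic monodromy, Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP} obtained explicit dynamics from a model at radius zero.

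We keep the outline of McLean's second inequality. Closing up the normal discs of one divisor into spheres, the choice of that divisor, the dilation of the symplectic form and the final index count are all his ideas. Two things are new here. First, we estimate indices without finding the orbits, using a metric of the type introduced by Carlson and Griffiths \cite{CG}. Second, we prove compactness by complex geometry, with no reference to Reeb dynamics. The normal form, the list of orbits and the auxiliary neck are then unnecessary.

No result of \cite{McL} is used. Like that paper, we rely on resolution of singularities, virtual counts of spheres, and compactness and transversality for punctured curves with non-degenerate ends. We also use Bishop's theorems on analytic sets. These general results are stated where they are needed.

Section \ref{sec:basic} fixes conventions and outlines the argument. Sections \ref{sec:res} and \ref{sec:index} collect elementary facts about resolutions and indices. Section \ref{sec:above} constructs a contact form with no orbit of small index. Section \ref{sec:spheres} produces holomorphic spheres, and Section \ref{sec:below} turns them into Reeb orbits.

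\section{Conventions and an Outline of the Proof}\label{sec:basic}

\subsection{Conventions}
The hypotheses of Theorem \ref{thm:main} are in force throughout. They imply $n\ge2$. Contact forms and contactomorphisms respect coorientations. Integrable complex structures are denoted by $J_0$, and $d^cf:=-df\circ J_0$, so that $d^c\log|z|=d\arg z$. If $\phi$ is strictly plurisubharmonic, then $dd^c\phi$ is a K\"ahler form. In the associated metric, $\nabla\phi$ is the Liouville field of $d^c\phi$. On a regular level set, $d^c\phi$ is a contact form with Reeb field
\begin{equation}\label{eq:reeb}
R=J_0\nabla\phi/|\nabla\phi|^2 .
\end{equation}
A {\bf rational curve} is an irreducible compact analytic curve with normalization $\P^1$.

\subsection{Outline}
Let $E_i$ be the exceptional divisors of a resolution and $a_i$ their discrepancies.

To show that $\hmi\ge2\md$, we use a metric with Poincar\'e growth along $\bigcup E_i$. On deep level sets of its potential, the Reeb field is almost parallel. The index of an orbit is therefore bounded below by a holonomy of the canonical bundle. Long orbits have large holonomy. A short orbit lies in one coordinate chart and winds $d_i\ge0$ times around $E_i$, which gives it index at least $2\sum d_i(a_i+1)-2$.

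For the opposite inequality, we complete some normal discs of a suitable divisor $E_1$ to spheres. The count of these spheres through a general point is $1$. We then deform the symplectic structure very close to $\bigcup E_i$ so as to make room for a given contact form. If spheres escaped under deformations supported closer and closer to $\bigcup E_i$, their limit would be a second rational curve through the general point. A comparison of its Chern number and its area rules this out. So a sphere survives, and stretching the neck breaks it along orbits whose indices add up to at most $2a_1$.

\section{Resolutions and Discrepancies}\label{sec:res}

Blow up the origin and then apply Hironaka's theorem \cite{Hir}. Near $0$ this gives a resolution $X\to A$ which is the blow-up of an ideal $\mathfrak a$ cosupported at $0$. The preimage $E=\bigcup_{i=1}^lE_i$ of $0$ is a simple normal crossing divisor, and the maximal ideal of $0$ becomes invertible on $X$. We shrink $X$ to the preimage of a small closed ball, so that $\partial X=L_A$ and $X$ deformation retracts to $E$. An {\bf adapted chart} is a holomorphic chart $z_1,\dots,z_n$ in which, after renumbering the divisors, $E_i=\{z_i=0\}$ for $i\le k$ and the other $E_i$ do not appear. For $i\le k$ we write $\vartheta_i=\arg z_i$ and $V_i=|z_i|\,\partial/\partial|z_i|$.

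The class $c_1(K_X)\in H^2(X;\Q)$ vanishes on $\partial X$, since $TX|_{\partial X}\cong\xi_A\oplus\C$. It therefore comes from $H^2(X,\partial X;\Q)\cong H_{2n-2}(X;\Q)$, which is spanned by the $[E_i]$. Write $c_1(K_X)=\sum a_i[E_i]$. Then $K_X-\sum a_iE_i$ has degree zero on all curves in $E$, which is the defining property of the {\bf discrepancies} $a_i$ \cite{BFFU}. The minimal discrepancy is $\min_ia_i$ if this number is at least $-1$, and $-\infty$ otherwise \cite[17.1.1]{Kol92}.

Choose $m\ge1$ such that all $ma_i$ are integers and $K_X^{m}\otimes\O(-m\sum a_iE_i)$ is topologically trivial. This gives a smooth trivialization $\Omega$ of $K_X^m$ over $X\setminus E$, which in adapted charts has the form
\begin{equation}\label{eq:Omega}
\Omega=w\prod_{i\le k}z_i^{ma_i}\,(dz_1\wedge\dots\wedge dz_n)^{m},\qquad w\text{ smooth and nowhere zero.}
\end{equation}

We have $\mathfrak a\O_X=\O(-\sum\nu_iE_i)$ with integers $\nu_i\ge1$. Let $f_j$ be generators of $\mathfrak a$, let $x$ be the coordinate on $\C^N$, and put
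\[
\phi_0:=|x|^2+\tfrac12\log\textstyle\sum_j|f_j|^2 .
\]
The map $(x,[f_j])$ embeds $X$ in the product of $\C^N$ with a projective space. Hence $dd^c\phi_0$ extends to a K\"ahler form on $X$, whose metric we call $g_0$. Put $\rho_i:=-\log\|s_i\|$, where $s_i$ is the canonical section of $\O(E_i)$ with some Hermitian metric. Then $\phi_0+\sum\nu_i\rho_i$ is smooth on $X$, and we adjust one of the metrics to make it constant. Rescaling the metrics makes all the $\rho_i$ as large as we like; in particular we take $\rho_i\ge1$.

The next lemma is proved by an argument of Seidel \cite[Section 4]{Sei}, which is also used in \cite{McL}.

\begin{lemma}\label{lem:level}
Let $\phi$ be strictly plurisubharmonic on a neighborhood of $E$ with $E$ removed. Suppose that $\phi+\sum(\nu_i\rho_i+\kappa\log\rho_i)$ extends smoothly across $E$, where $\kappa$ is $0$ or $1$. Then for large $T$, the level set $\{\phi=-T\}$ near $E$ is regular, and with the form $d^c\phi$ it is contactomorphic to $(L_A,\xi_A)$.
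\end{lemma}

\begin{proof}
The function $\phi':=\log|x|$ is plurisubharmonic and its deep level sets are links. In an adapted chart it is a positive combination of all the $\log|z_i|$, $i\le k$, plus a smooth function. Center the chart at a point of $E$ and put $V=\sum_{i\le k}V_i$. Both $V\phi$ and $V\phi'$ have positive limits at the center. So there is a compact neighborhood of $E$ in which none of the functions $\phi_s=s\phi+(1-s)\phi'$, $0\le s\le1$, has a critical point. These functions tend to $-\infty$ along $E$ uniformly in $s$, and are strictly plurisubharmonic for $s>0$. For large $T$ the sets $\{\phi_s=-T\}$ thus form a smooth family of closed contact manifolds, and Gray's theorem applies.
\end{proof}

\section{The Lower Conley--Zehnder Index}\label{sec:index}

For a path $\Phi:[0,P]\to\mathrm{Sp}(2n-2)$ starting at $\id$, let $\CZ(\Phi)$ be the index of Robbin and Salamon \cite{RS}, and put
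\[
\mu(\Phi):=\CZ(\Phi)-\tfrac12\dim\ker(\Phi(P)-\id).
\]
Let $\gamma$ be a Reeb orbit, let $\upsilon$ be a unitary trivialization of $\gamma^*\xi$, and let $\Phi$ be the linearized flow written in $\upsilon$. Evaluating $\Omega$ on $(\upsilon_1\wedge\dots\wedge\upsilon_{n-1}\wedge R)^m$ gives a loop $\Omega(\upsilon)$ in $\C^*$. The rational index is $\CZ(\gamma)=\CZ(\Phi)+\frac2m\deg\Omega(\upsilon)$, so
\begin{equation}\label{eq:lsft}
\lSFT(\gamma)=\mu(\Phi)+\tfrac2m\deg\Omega(\upsilon)+n-3 .
\end{equation}
This does not depend on $\upsilon$. Since $H^1(L_A;\Q)=0$, any other trivialization of a power of the canonical bundle along the link gives the same value.

We need two standard properties of $\mu$ (compare \cite{Long}). We write $\Delta\arg$ for the total change of argument along a path in $\C^*$.

\begin{lemma}\label{lem:index}\leavevmode
\begin{enumerate}
\item $\mu$ is integer valued and lower semicontinuous. In particular $\lSFT(\gamma)\in\frac1m\Z$.
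\item Let $G$ be a path in $U(n-1)$ starting at $\id$. Let $\dot\Psi=iS\Psi$ and $\Psi(0)=\id$, where $S(t)$ is real symmetric and $\|S(t)\|<\kappa$. Then
\[
\mu(G\Psi)\ge\tfrac1\pi\Delta\arg\det G-(n-1)(1+\kappa P/\pi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The index $\CZ$ is additive under catenation and invariant under homotopies with fixed ends. Call a path $\Theta$ {\bf positive} if $-i\dot\Theta\Theta^{-1}$ is positive definite. Its crossing forms are then positive definite, so its crossings are isolated. By the crossing formula of \cite{RS}, appending such a path increases $\mu$ by the sum of $\dim\ker(\Theta(t)-\id)$ over all times $t$ other than the final one.

(1) Put $\Phi_\epsilon(t)=e^{-i\epsilon t}\Phi(t)$. Up to homotopy, $\Phi$ is $\Phi_\epsilon$ followed by the positive path $e^{is}\Phi(P)$, $-\epsilon P\le s\le0$. For small $\epsilon>0$ this has no crossing with $s<0$. So $\Phi_\epsilon$ is non-degenerate and $\mu(\Phi)=\mu(\Phi_\epsilon)\in\Z$. For $\Phi'$ near $\Phi$ we get $\mu(\Phi')\ge\mu(\Phi'_\epsilon)=\mu(\Phi_\epsilon)=\mu(\Phi)$.

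(2) Up to homotopy, $G\Psi$ is the unitary path $e^{-i\kappa t}G(t)$ followed by $G(P)e^{-i\kappa(P-t)}\Psi(t)$. The second path is positive because $\|S\|<\kappa$. The first is homotopic with fixed ends to a sum of rotations through angles $\theta_j$, with $\sum\theta_j=\Delta\arg\det G-(n-1)\kappa P$. A rotation through $\theta$ has $\mu=2\lceil\theta/2\pi\rceil-1\ge\theta/\pi-1$.
\end{proof}

\section{An Upper Bound for the Minimal Discrepancy}\label{sec:above}

This section is devoted to the following result.

\begin{theorem}\label{thm:above}
If $\md(A,0)\ge0$, then $\xi_A$ has a contact form all of whose Reeb orbits satisfy $\lSFT(\gamma)\ge2\md(A,0)$.
\end{theorem}

Consider the potential
\[
\phi:=-\sum_i(\nu_i\rho_i+\log\rho_i).
\]
The symmetric tensor associated with $dd^c\phi$ is
\begin{equation}\label{eq:metric}
g=g'+\sum_i\frac{(d\rho_i)^2+(d^c\rho_i)^2}{\rho_i^2},\qquad
g':=g_0-\sum_i\frac{dd^c\rho_i(\cdot,J_0\cdot)}{\rho_i}.
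\end{equation}
The forms $dd^c\rho_i$ are smooth on $X$. Taking the $\rho_i$ large, we can therefore assume $\frac12g_0\le g'\le2g_0$, so that $g$ is a K\"ahler metric on $X\setminus E$. Norms and covariant derivatives in this section refer to $g$. By Lemma \ref{lem:level}, for large $T$ the form $d^c\phi$ on $L_T:=\{\phi=-T\}$ is a contact form for the link. We will show that it has the required property.

Cover $E$ by finitely many adapted charts, each relatively compact in a larger one. In each of them we use the complex frame
\[
e_i=\rho_iV_i\quad(i\le k),\qquad e_j=\partial/\partial\operatorname{Re}z_j\quad(k<j\le n).
\]
Define
\[
\sigma_i:=\frac{\nu_i\rho_i^2}{\sum_j\nu_j^2\rho_j^2},\qquad\text{so that}\quad\sigma_i>0,\quad\sum_i\nu_i\sigma_i=1 .
\]
All constants implied by $O(\cdot)$ are independent of $T$, of the point, and of the orbit considered. Part (1) of the next lemma is the familiar bounded geometry of Poincar\'e type metrics \cite{Kob}.

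\begin{lemma}\label{lem:est}
In each of the charts:
\begin{enumerate}
\item The frame $e_j$, its dual coframe, and the tensors $\nabla e_j$ and $d\log\rho_i$ are bounded.
\item Along $L_T$, the vector field \eqref{eq:reeb} satisfies $|R|+|\nabla R|=O(1/T)$.
\item Along $L_T$, we have $d\vartheta_i(R)=\sigma_i+O(1/T)$ for $i\le k$, and $\sigma_i=O(1/T)$ for $i>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the algebra generated by the functions smooth on the larger chart, together with $1/\rho_i$, $\rho_i^qz_i$ and $\rho_i^q\bar z_i$ for $i\le k$ and $q\ge0$. Since $\rho_i+\log|z_i|$ is smooth, its elements are bounded. Let $e$ be one of the real fields $e_j$, $J_0e_j$. Its coefficients in the coordinate frame lie in $\mathcal B$, and so does $e(\rho_i)/\rho_i$. It follows that $e$ preserves $\mathcal B$. It also follows that, in the frame $e_j,J_0e_j$, the coefficients of $g$ and of the Lie brackets lie in $\mathcal B$.

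The dual complex coframe consists of $dz_i/(\rho_iz_i)$ for $i\le k$ and $dz_j$ for $j>k$. It is bounded by \eqref{eq:metric}, because $dz_i/z_i+d\rho_i+\sqrt{-1}\,d^c\rho_i$ is smooth. Koszul's formula now gives (1), and also
\begin{equation}\label{eq:hess}
|d\rho_i|+|\nabla^2\rho_i|=O(\rho_i),\qquad|\nabla^2\log\rho_i|=O(1).
\end{equation}

For $i\le k$ we have $|V_i|_{g_0}=O(|z_i|)$, $d\rho_j(V_i)=-\delta_{ij}+O(|z_i|)$ and $d^c\rho_j(V_i)=O(|z_i|)$. Substituting into \eqref{eq:metric} gives $g(V_i,\cdot)=-\rho_i^{-2}d\rho_i+O(|z_i|)$. Hence $\nabla\rho_i=-\rho_i^2V_i+O(1)$. For $i>k$, both $\rho_i$ and $\nabla\rho_i$ are bounded. Therefore
\begin{equation}\label{eq:grad}
\nabla\phi=\sum_{i\le k}\nu_i\rho_i^2V_i+O(1).
\end{equation}
On $L_T$ every $\rho_i$ is at most $T$, and the largest is comparable to $T$. By \eqref{eq:hess}, $|d\phi|$ and $|\nabla^2\phi|$ are $O(T)$. Apply $d\phi$ to \eqref{eq:grad} and use $d\phi(V_i)=\nu_i+O(1/\rho_i)$ to get
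\[
|\nabla\phi|^2=\sum_j\nu_j^2\rho_j^2+O(T),
\]
which is comparable to $T^2$. Now (2) follows from $|R|=1/|\nabla\phi|$ and $|\nabla R|\le3|\nabla^2\phi|/|\nabla\phi|^2$. Finally $J_0V_i=\partial/\partial\vartheta_i$ and $|d\vartheta_i|=O(T)$, so (3) follows from \eqref{eq:grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:above}]
Put $a=\md(A,0)=\min_ia_i\ge0$. Let $\gamma$ be a Reeb orbit in $L_T$ of period $P$. We first estimate its index by an integral, and then treat long and short orbits separately.

\smallskip
{\it Step 1.} We claim that
\begin{equation}\label{eq:key}
\lSFT(\gamma)\ge\frac1\pi\int_0^P\sum_i(a_i+1)\sigma_i(\gamma(t))\,dt-2-O(P/T).
\end{equation}
The contact distribution $\xi$ is the Hermitian complement of $R$, so it inherits a unitary connection by orthogonal projection. Take a unitary trivialization $\upsilon$ of $\gamma^*\xi$. Let $(b_1,\dots,b_{n-1})=\upsilon G$ be the parallel frame over $[0,P]$ with $G(0)=\id$, and put $b_n=R/|R|$.

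A vector $v$ carried by the linearized flow satisfies $\nabla_Rv=\nabla_vR$. In the parallel frame, the linearized flow on $\xi$ is thus a path with $\dot\Psi=iS\Psi$ and $\|S\|\le|\nabla R|=O(1/T)$. In the frame $\upsilon$ it is $G\Psi$. Put $b=b_1\wedge\dots\wedge b_n$. Then $\Omega(b^m)$ is a positive multiple of $(\det G)^m\Omega(\upsilon)$. So \eqref{eq:lsft} and Lemma \ref{lem:index}(2) give
\[
\lSFT(\gamma)\ge\frac1{m\pi}\Delta\arg\Omega(b^m)-2-O(P/T).
\]
For $j<n$ the vector $\nabla_Rb_j$ is a complex multiple of $b_n$. Hence $|\nabla_Rb|\le|\nabla_Rb_n|\le|\nabla R|=O(1/T)$. In a chart, write $b=c(t)\,e_1\wedge\dots\wedge e_n$. By parts (1) and (2) of Lemma \ref{lem:est}, $\dot c/c=O(1/T)$. By \eqref{eq:Omega},
\[
\Omega(b^m)=c^mw\prod_{i\le k}\rho_i^mz_i^{m(a_i+1)}.
\]
Since $dw(R)=O(1/T)$, part (3) of that lemma shows that the argument of this function has derivative $m\sum_i(a_i+1)\sigma_i+O(1/T)$. This proves \eqref{eq:key}.

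\smallskip
{\it Step 2.} Put $\nu=\max_i\nu_i$. The integrand in \eqref{eq:key} is at least $1/\nu$. So for large $T$ every orbit satisfies $\lSFT(\gamma)\ge P/(4\nu)-2$. This is at least $2a$ when $P\ge8\nu(a+1)$.

\smallskip
{\it Step 3.} Now let $P\le8\nu(a+1)$. The $g_0$-length of $\gamma$ is $O(1/T)$, so for large $T$ the orbit lies in a single chart. Let $d_i\in\Z$ be its winding number around $\{z_i=0\}$ for $i\le k$, and put $d_i=0$ for $i>k$. By Lemma \ref{lem:est}(3),
\[
2\pi d_i=\int_0^P\sigma_i\,dt+O(P/T),\qquad 2\pi\sum_i\nu_id_i=P\,(1+O(1/T)).
\]
For large $T$ the integers $d_i$ are therefore non-negative and not all zero. Then \eqref{eq:key} gives
\[
\lSFT(\gamma)\ge2\sum_i(a_i+1)d_i-2-O(1/T)\ge2a-O(1/T).
\]
Both $\lSFT(\gamma)$ and $2a$ lie in $\frac1m\Z$, so the error term can be dropped once $T$ is large.
\end{proof}

\section{Counting Spheres in a Partial Compactification}\label{sec:spheres}

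We use genus zero Gromov--Witten theory only through the following form of deformation invariance.

\begin{theorem}[\cite{FO,LT,Par}]\label{thm:gw}
Let $(\omega^t,J^t)_{t\in[0,1]}$ be a smooth family of symplectic forms and compatible almost complex structures on a manifold $Z$. Let $U\subset Z$ be open and relatively compact, let $p\in U$, and let $B\in H_2(Z;\Z)$ satisfy $c_1(B)=2$. Write $\mathcal M_t$ for the space of genus zero $J^t$-holomorphic stable maps in class $B$, with image in $\overline U$ and with one marked point mapped to $p$. Assume that:
\begin{enumerate}
\item for all $t$, every element of $\mathcal M_t$ has image in $U$;
\item $\mathcal M_0$ is a single embedded sphere, $J^0$ is integrable near it, and its normal bundle is holomorphically trivial.
\end{enumerate}
Then $\mathcal M_1$ is non-empty.
\end{theorem}

Indeed, $\bigcup_t\mathcal M_t$ is compact by Gromov's theorem, and by (1) it is open in the full parametrized moduli space. It is therefore a virtual cobordism between the spaces $\mathcal M_0$ and $\mathcal M_1$, which have virtual dimension zero. By (2), $\mathcal M_0$ is one regular point \cite[Section 3.3]{MS}, so both virtual counts are $1$. The references take $Z$ to be closed. Their charts involve only maps close to a given stable map, and closedness serves to make the moduli space compact, which here is ensured by (1). The theory is used on open manifolds in the same way in \cite[Section 6]{McL}.

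Our task is to set up a situation in which (1) holds. The outcome is Proposition \ref{prop:confine}.

\subsection{Attaching a Tube of Spheres}

Call an index $i$ {\bf low} if either $a_i=\md(A,0)\ge0$ or $a_i<0$. Low indices exist. Renumber so that $1$ is low and $\nu_1\le\nu_i$ for every low $i$. Then for non-negative integers $d_i$, not all zero,
\begin{equation}\label{eq:choice}
\sum_id_ia_i\le a_1\quad\Longrightarrow\quad\sum_id_i\nu_i\ge\nu_1,
\end{equation}
because the inequality on the left forces $d_i>0$ for some low $i$.

Choose holomorphic coordinates $(z,y)\in\C\times\C^{n-1}$ near a general point of $E_1$, defined on a neighborhood of $\{|z|\le1,\ |y|\le2\}$ in the interior of $X$, in which $E=E_1=\{z=0\}$. There $\phi_0=\nu_1\log|z|+h$ with $h$ smooth and strictly plurisubharmonic. For $\epsilon\in\{0,1\}$ put
\[
h_\epsilon(z,y):=h(0,y)+\eta\,(2-|y|^2)+\tfrac\epsilon2\log(1+|z|^2).
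\]
Here $\eta>0$ is so small that $h_0$ is a strictly plurisubharmonic function of $y$. Choose $0<\delta<1$ such that, for $|z|<\delta$,
\[
h_\epsilon\ge h+\eta/2\quad\text{when }|y|\le1,\qquad h_\epsilon\le h-\eta/2\quad\text{when }\sqrt3\le|y|\le2 .
\]
Let $X'$ be the interior of $X$ with the set $\{\delta\le|z|\le1,\ |y|\le2\}$ removed, and let $\B=\{|y|<1\}$. Glue the {\bf tube} $\P^1\times\B$ to $X'$ along $\{|z|<\delta\}\times\B$. The result is a Hausdorff complex manifold $Z$. It contains $E$ and the closed hypersurface $D:=\{\infty\}\times\B$.

Let $\widetilde\max$ be a regularized maximum which equals the maximum when its arguments differ by at least $\eta/2$. It preserves both plurisubharmonicity and strict plurisubharmonicity \cite[I.5.18]{Dem}. Define $\psi_\epsilon$ on $Z\setminus(E\cup D)$ by
\[
\psi_\epsilon:=\begin{cases}
\nu_1\log|z|+h_\epsilon&\text{on the tube},\\
\nu_1\log|z|+\widetilde\max(h,h_\epsilon)&\text{on }\{|z|<\delta,\ |y|\le2\},\\
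\phi_0&\text{elsewhere}.
\end{cases}
\]
The forms $\omega_\epsilon:=\frac1{2\pi}dd^c\psi_\epsilon$ extend smoothly to $Z$. The form $\omega:=\omega_1$ is K\"ahler. The form $\omega_0$ is semipositive, and on the tube it is the pullback of a K\"ahler form on $\B$. Reading off the poles of $\psi_\epsilon$, we find that every $C\in H_2(Z;\Z)$ satisfies
\begin{equation}\label{eq:area}
\omega_\epsilon(C)=(\nu_1+\epsilon)\,C\cdot D-\sum_i\nu_i\,C\cdot E_i .
\end{equation}

The line bundle $K_Z^m\otimes\O\big(m(a_1+2)D-m\sum a_iE_i\big)$ is topologically trivial on $X'$. It is also trivial on the tube, since it has degree zero on the fibers. The overlap is contractible, so the bundle is trivial on $Z$. Thus $K_Z^m$ has a smooth trivialization $\Omega_Z$ away from $E\cup D$, of order $ma_i$ along $E_i$ and $-m(a_1+2)$ along $D$. In particular
\begin{equation}\label{eq:chern}
c_1(C)=(a_1+2)\,C\cdot D-\sum_ia_i\,C\cdot E_i .
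\end{equation}

\begin{lemma}\label{lem:general}
There is a point $p$ in the tube, not on $E\cup D$, with the following property. The only rational curve $C\subset Z$ which contains $p$, meets $E$ and satisfies $C\cdot D=1$ is the fiber $F=\P^1\times\{y\}$ through $p$.
\end{lemma}

\begin{proof}
We use the standard fact that rational curves through a general point are free (compare \cite[II.3]{Kol96}). Here is the argument in the analytic setting. The holomorphic maps $u:\P^1\to Z$ form a second countable complex space \cite{Dou}, which is a countable union of manifolds. By Sard's theorem we can take $p$ to be a regular value of $u\mapsto u(0)$ on each of them. If $u(0)=p$, the evaluation $H^0(u^*TZ)\to T_pZ$ is then onto, so $u^*TZ$ is a sum of line bundles of non-negative degree. If $u$ is not constant, $du$ is a non-zero map $\O(2)\to u^*TZ$, so one of these degrees is at least $2$. Hence $c_1(C)\ge2$ for every rational curve $C$ through $p$.

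Now let $C$ be as in the statement. The numbers $d_i=C\cdot E_i$ are non-negative and not all zero. By \eqref{eq:chern}, $\sum d_ia_i\le a_1$. So \eqref{eq:choice} and \eqref{eq:area} give $\omega_0(C)=\nu_1-\sum d_i\nu_i\le0$. As $\omega_0$ is semipositive, it vanishes along $C$. Therefore $y$ is constant on $C$ near $p$, and $C=F$.
\end{proof}

\subsection{Confining the Spheres}

Fix $p$ and $F$ as in Lemma \ref{lem:general}, and fix a relatively compact open neighborhood $U$ of $E\cup F$ in $Z$. From now on $W$ denotes an open neighborhood of $E$ whose closure lies in $U$ and avoids $p$ and $D$.

\begin{defn}
A symplectic form $\omega'$ on $Z$ together with a compatible almost complex structure $J$ is {\bf $W$-admissible} if $(\omega',J)=(\omega,J_0)$ outside $W$ and $\omega'(F)\le\nu_1+1$.
\end{defn}

\begin{prop}\label{prop:confine}
There is a neighborhood $W$ such that every smooth path of $W$-admissible pairs starting at $(\omega,J_0)$ satisfies the hypotheses of Theorem \ref{thm:gw}, with $B=[F]$.
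\end{prop}

The proof uses two theorems of Bishop \cite{Bis}; see also \cite[\S\S15--18]{Chi}. Let $Y$ be a Hermitian manifold.
\begin{itemize}
\item A sequence of effective analytic $1$-cycles of bounded area, defined in open sets which increase to $Y$, has a subsequence converging as currents to an effective analytic $1$-cycle in $Y$. The supports converge locally in the Hausdorff sense.
\item If $S\subset Y$ is analytic, then the closure of an analytic curve of finite area in $Y\setminus S$ is analytic in $Y$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:confine}]
We have $c_1(F)=2$. Since $\omega_0(F)=0$, every component of a $J_0$-holomorphic stable map in class $[F]$ has zero $\omega_0$-area. A non-constant component through $p$ must then cover $F$. Comparing $\omega$-areas shows that it does so once, and that there is no other non-constant component. This gives hypothesis (2).

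Suppose that no $W$ gives hypothesis (1). Then there are neighborhoods $W_k$ shrinking to $E$ and stable maps $u_k$ in class $[F]$, holomorphic for $W_k$-admissible pairs, whose images lie in $\overline U$, contain $p$ and meet $\partial U$. In $Z\setminus\overline{W_k}$, the map $u_k$ defines an analytic cycle of $\omega$-area at most $\nu_1+1$. By Bishop's theorems, a subsequence converges in $Z\setminus E$, and the closure of the limit is a compact effective cycle $C$ in $Z$ with no component in $E$. Its support contains $p$ and meets $\partial U$. We will check that $C$ satisfies the conditions of Lemma \ref{lem:general}. This is a contradiction, because $F$ does not meet $\partial U$.

{\it $C$ is irreducible and reduced, and $C\cdot D=1$.} Integrating a Thom form of $D$ supported away from $E$ gives $C\cdot D=F\cdot D=1$. Each component of $C$ has positive $\omega$-area and meets every $E_i$ non-negatively. By \eqref{eq:area} it has positive intersection number with $D$. So there is just one component, and it has multiplicity one.

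{\it $C$ meets $E$.} Otherwise, take a compact neighborhood of $C$ disjoint from $E$. The image of $u_k$ is connected, contains $p$, and meets $E_1$ because $F\cdot E_1=1$. So it meets the boundary of this neighborhood. The same is then true of $C$, which is absurd.

{\it $C$ is rational.} Near a smooth point of $C\setminus E$, the cycles defined by $u_k$ are branched covers of $C$ of degree one, and hence graphs converging to $C$. So any compact connected subsurface of the smooth part of $C\setminus E$ embeds, for large $k$, in a component of the domain of $u_k$. These components are spheres, so the normalization of $C$ has genus zero.
\end{proof}

\section{A Lower Bound for the Minimal Discrepancy}\label{sec:below}

It remains to prove the following.

\begin{theorem}\label{thm:below}
Every contact form for $\xi_A$ has a Reeb orbit $\gamma$ such that
\begin{itemize}
\item $\lSFT(\gamma)\le2\md(A,0)$ if $\md(A,0)\ge0$, and
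\item $\lSFT(\gamma)\le-1/m$ if $\md(A,0)<0$.
\end{itemize}
\end{theorem}

We recall two facts about neck stretching. Let $L\subset(Z,\omega')$ be a closed separating hypersurface of contact type with a non-degenerate contact form. Let $Z^+$ be the component of $Z\setminus L$ into which the Liouville field points, and let $p\in Z^+$. Let $J_k$ be compatible almost complex structures which stretch a thin neck around $L$ and converge on $Z^+$ to $J_\infty$.
\begin{itemize}
\item {\bf Compactness} \cite{BEHWZ,CM}. A sequence of non-constant $J_k$-holomorphic spheres through $p$, lying in a fixed compact set and of area at most $\Lambda$, has a subsequence converging to a holomorphic building. Its top level contains a non-constant $J_\infty$-holomorphic sphere $v$ in $Z^+$ through $p$, of $\omega'$-area at most $\Lambda$, with $s\ge0$ negative punctures asymptotic to Reeb orbits $\gamma_1,\dots,\gamma_s$.
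\item {\bf Transversality} \cite{Dra,Wen}. Let $O\subset Z^+$ be a relatively compact open set away from the neck. If $J_\infty$ is generic in $O$, then every such punctured sphere through $p$ which is not multiply covered and which meets $O$ has non-negative constrained index:
\begin{equation}\label{eq:fredholm}
(n-3)(2-s)+2c_1(v)-\sum_j\CZ(\gamma_j)-(2n-2)\ge0 .
\end{equation}
Here $c_1$ and $\CZ$ are computed with the same trivialization over the ends.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:below}]
Fix $W$ as in Proposition \ref{prop:confine}, and put $\lambda=\frac1{2\pi}d^c\psi_1$. By Lemma \ref{lem:level}, a deep level set $L_0$ of $\psi_1$ bounds a compact neighborhood of $E$ inside $W$, and $\beta:=\lambda|_{L_0}$ is a contact form for the link. The given contact form can thus be written as $\alpha=f\beta$. Rescaling by a constant does not change indices, so we can assume $0<f<1$. In the first three steps we take $\alpha$ to be non-degenerate.

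\smallskip
{\it Step 1: Embedding $\alpha$.} The Liouville flow gives a collar $L_0\times[r_-,r_+]\subset W\setminus E$, with $r_-<1<r_+$, on which $\lambda=r\beta$. Choose $0<\tau<\min f$. Choose a function $\chi$ on $[r_-,r_+]$ with $\chi'>0$ which equals $\tau r$ near $r_-$ and $r$ near $r_+$. Let $\lambda'$ be $\chi(r)\beta$ on the collar, $\tau\lambda$ on the side containing $E$, and $\lambda$ on the other side. Then $d\lambda'$ extends to a symplectic form $\omega'$ on $Z$, and the forms $(1-t)\omega+t\omega'$ are symplectic for $0\le t\le1$. By Stokes' theorem,
\[
\omega'(F)=\nu_1+1-\tau\nu_1<\nu_1+1 .
\]
On the hypersurface $L:=\{\chi(r)=f\}$, the form $\lambda'$ restricts to $\alpha$. Let $K\subset W$ be the compact neighborhood of $E$ bounded by $\{r=r_+\}$.

\smallskip
{\it Step 2: Stretching the neck.} Choose $\omega'$-compatible structures $J_k$ which stretch a neck around $L$ inside $K$, equal $J_0$ outside $W$, and equal one fixed generic structure on $O:=W\setminus K$. Spaces of compatible structures are contractible, so $(\omega',J_k)$ is joined to $(\omega,J_0)$ by a path of $W$-admissible pairs. By Proposition \ref{prop:confine} and Theorem \ref{thm:gw}, there is a $J_k$-holomorphic stable map in class $[F]$ through $p$ with image in $U$. Let $u_k$ be a non-constant component of it through $p$. Its area is at most $\omega'(F)$. Also $u_k\cdot D\le1$ by positivity of intersections, since $D$ is a ball and contains no compact curve.

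Compactness gives a punctured sphere $v$ in $Z^+$ through $p$, with ends $\gamma_1,\dots,\gamma_s$ of periods $P_j$. By positivity of intersections again, $v\cdot D\le1$. The form $\lambda'$ is a primitive of $\omega'$ on $Z^+\setminus D$, so Stokes' theorem gives
\[
0<\int v^*\omega'=(\nu_1+1)\,v\cdot D-\sum_jP_j\le\omega'(F)<\nu_1+1 .
\]
We conclude that $v\cdot D=1$, that $s\ge1$, and that $\sum_jP_j<\nu_1+1$.

\smallskip
{\it Step 3: The index count.} Since $v\cdot D=1$, the curve $v$ is not multiply covered. It meets $O$, because it runs from $p\notin W$ into $K$. So \eqref{eq:fredholm} applies. Carry $\Omega_Z$ along the deformation of the almost complex structure, which is supported in $W$, and use it to compute both terms. It has order $-m(a_1+2)$ along $D$ and no other zeros or poles in $Z^+$. Hence $c_1(v)=a_1+2$, and \eqref{eq:fredholm} becomes
\[
\sum_{j=1}^s\lSFT(\gamma_j)=\sum_{j=1}^s\big(\CZ(\gamma_j)+n-3\big)\le2a_1 .
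\]
If $\md(A,0)\ge0$, then $a_1=\md(A,0)$, and some $\gamma_j$ has index at most $2a_1/s\le2a_1$. If $\md(A,0)<0$, then $a_1<0$, and some $\gamma_j$ has negative index, which is at most $-1/m$. In both cases this orbit has period less than $\nu_1+1$.

\smallskip
{\it Step 4: Degenerate forms.} An arbitrary $\alpha=f\beta$ with $0<f<1$ is a $C^\infty$ limit of non-degenerate forms of the same kind. Each of these has an orbit satisfying the required index bound, with period less than $\nu_1+1$. The periods are bounded away from zero because the Reeb field of $\alpha$ has no zeros. By the Arzel\`a--Ascoli theorem, a subsequence of these orbits converges, together with the linearized flows, to an orbit of $\alpha$. By \eqref{eq:lsft} and Lemma \ref{lem:index}(1), the limit satisfies the same index bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\md(A,0)\ge0$, Theorem \ref{thm:above} gives $\hmi(L_A,\xi_A)\ge2\md(A,0)$, and Theorem \ref{thm:below} gives the reverse inequality. If $\md(A,0)<0$, Theorem \ref{thm:below} gives $\hmi(L_A,\xi_A)\le-1/m<0$.
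\end{proof}

\end{document}
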